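\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\HS}{\mathscr{L}^2(U,H)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The stochastic nonlocal Cahn--Hilliard equation: a direct construction]
{A direct construction of solutions to the \\ stochastic nonlocal Cahn--Hilliard equation}
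\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlocal Cahn--Hilliard equation with regular potential and
multiplicative noise in a smooth bounded domain of dimension at most three.
Di Primio and Hurm obtained martingale solutions by means of two nested
approximations and two stochastic compactness arguments. We give a short proof
of their existence theorem which never leaves the original probability space:
the solutions of one family of equations with Lipschitz coefficients are Cauchy
in probability. The proof rests on an equivalent dual norm in which the noise
has a small Lipschitz constant. It also shows that the solution is
probabilistically-strong and pathwise unique, with no further assumption on the
noise.
\end{abstract}

\maketitle

\section{Introduction}

When a binary mixture is cooled below a critical temperature, its two components
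tend to gather in distinct regions. The classical description of this process is
due to Cahn and Hilliard \cite{CH}, and Cook \cite{Cook} added a random forcing
to represent thermal fluctuations. Starting from particle systems with
long-range interactions, Giacomin and Lebowitz \cite{GL} arrived at nonlocal
models, associated with free energies of the type
\[
\frac14\int_\OO\int_\OO K(x-y)\,|\varphi(x)-\varphi(y)|^2\,\dd x\,\dd y
+\int_\OO F(\varphi(x))\,\dd x .
\]
Here $\OO\subset\R^d$, $d\in\{1,2,3\}$, is a smooth bounded domain, $\varphi$ is
the order parameter, $K$ is an interaction kernel and $F$ is a potential, for
example $F(s)=\frac14(s^2-1)^2$. Given $T>0$, we study the corresponding
stochastic problem with constant mobility,
\begin{equation}\label{eq:NCH}
\begin{cases}
\dd\varphi-\Delta\mu\,\dd t=G(\varphi)\,\dd W & \text{in }(0,T)\times\OO,\\
\mu=(K*1)\varphi-K*\varphi+F'(\varphi) & \text{in }(0,T)\times\OO,\\
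\partial_{\boldsymbol n}\mu=0 & \text{on }(0,T)\times\partial\OO,\\
\varphi(0)=\varphi_0 & \text{in }\OO .
\end{cases}
\end{equation}

For the local stochastic Cahn--Hilliard equation we refer to
\cite{DPD,Scarpa,Bau}. A nonlocal convective equation with additive noise was
studied by Cornalba \cite{Cornalba}. The work closest to ours is that of
Di Primio and Hurm \cite{DPH}, whose basic result \cite[Theorem~2.4]{DPH} is the
existence of martingale solutions to \eqref{eq:NCH} for potentials of up to
exponential growth. Their proof, the only one we know of, places a Galerkin
scheme inside a Yosida approximation. Each of the two limits requires uniform
estimates, fractional time regularity, tightness, a Skorokhod representation and
an identification of the limit martingale. Probabilistically-strong solutions
are then obtained from the Yamada--Watanabe theorem, under the additional
hypothesis that $G$ has zero spatial mean and is Lipschitz continuous in
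$H^1(\OO)^*$.

Our proof has one approximation parameter, one energy estimate and one estimate
for differences. The idea is the following. Differences of solutions are
naturally measured in $H^1(\OO)^*$, where the equation dissipates a fixed
multiple of the squared $L^2$-norm. If $G$ is Lipschitz continuous only in
$L^2(\OO)$, the It\^o correction has the same order as this dissipation, so that
a small Lipschitz constant seems to be needed (cf.\ \cite[Remark~2.5]{DPH}).
However, in the equivalent norm $\|(\lambda-\Delta)^{-1/2}\cdot\|_{L^2}$ the
correction carries a factor $1/\lambda$, and it is absorbed once $\lambda$ is
large. The shift by $\lambda$ produces one new nonlinear term. Completing a
square and using Agmon's inequality, we control this term by the energy
(Lemma~\ref{lem:key}). As a result, the approximate solutions are Cauchy in
probability. No Galerkin scheme, time regularity estimate, tightness argument,
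change of probability space or martingale identification is needed. Moreover,
the same inequality gives pathwise uniqueness without the additional hypothesis
on $G$. The nonlocal-to-local limit, also investigated in \cite{DPH}, is not
considered here.

Several ingredients come from earlier work. The treatment of the It\^o
correction and of the mean of $\mu$ in the energy estimate follows
\cite{Scarpa,DPH}. Approximation by Lipschitz equations in $L^2$ is customary
for stochastic porous media equations \cite{BDR}. In that theory the norms
defined by $(\lambda-\Delta)^{-1}$ appear in \cite{BRR,RWX}, for noise that is
Lipschitz continuous in the dual norm, and a related absorption of a nonlinear
term into the dissipation is used in \cite{Tolle}. Proving the Cauchy property
of Yosida approximations is a classical method \cite{Brezis73}; see also
\cite{FKY,Kurima} for deterministic Cahn--Hilliard problems in which compactness
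is not available. Lemma~\ref{lem:key} is a local monotonicity inequality in the
spirit of \cite{LR}, and the exponential weight that accompanies it is the
device of \cite{Schmalfuss}. What we believe to be new is the choice of a large
$\lambda$ to absorb the noise, together with the energy bound for the resulting
error. No result of these papers is used below.

The paper is organized as follows. Section~\ref{sec:main} contains the setting
and the statements. Existence is proved in Section~\ref{sec:existence}, and
pathwise uniqueness in Section~\ref{sec:uniqueness}.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Functional setting and notation}
We fix the notation and list the textbook facts on which the proofs rely.

\smallskip\noindent\textit{Analytical setting.}
Let $H:=L^2(\OO)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and
let $V:=H^1(\OO)$, so that $V\hookrightarrow H\hookrightarrow V^*$. The operator
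$A:=-\Delta$ with domain
$D(A):=\{v\in H^2(\OO):\partial_{\boldsymbol n}v=0\}$ is self-adjoint and
nonnegative in $H$. Moreover, $D(A^{1/2})=V$ and $\|A^{1/2}v\|=\|\nabla v\|$.
We denote by $P_n$ the orthogonal projection onto the span of the first $n$
elements of an orthonormal basis of $H$ made of eigenfunctions of $A$; these
functions are bounded. Besides the Poincar\'e--Wirtinger inequality, we use
elliptic regularity and Agmon's inequality in dimension $d\le3$ (see
\cite[Chapter~9]{Brezis11} and \cite[Chapter~II]{Temam}):
\begin{equation}\label{eq:agmon}
\|v\|_{H^2(\OO)}\le C(\|v\|+\|Av\|),\qquad
\|v\|_{L^\infty(\OO)}^2\le C\|v\|_V\|v\|_{H^2(\OO)}\qquad\forall\,v\in D(A).
\end{equation}
We also recall from \cite[Proposition~9.3]{Brezis11} that $v\in H$ belongs to
$V$ if and only if, for some $c\geq0$,
\begin{equation}\label{eq:quotients}
\|v(\cdot+\xi)-v\|_{L^2(\OO')}\le c\,|\xi|\qquad
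\text{for all open }\OO'\Subset\OO\text{ and }
|\xi|<\operatorname{dist}(\OO',\partial\OO),
\end{equation}
and that the least such $c$ satisfies $c\le\|\nabla v\|\le\sqrt d\,c$.

\smallskip\noindent\textit{Stochastic setting.}
Let $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\PP)$ be a stochastic basis satisfying the
usual conditions. It carries a cylindrical Wiener process $W$ on a separable
Hilbert space $U$ with orthonormal basis $\{u_k\}_k$. We write $\HS$ for the
Hilbert--Schmidt operators from $U$ to $H$. The subscript $\cP$ indicates
progressive measurability, and $L^p_w(\Omega;L^\infty(0,T;H))$ is the space of
weakly* measurable maps whose $L^\infty(0,T;H)$-norm lies in $L^p(\Omega)$.
We use the It\^o formula in finite dimensions and for bounded quadratic forms on
$H$, the Burkholder--Davis--Gundy inequality, and the following facts (see
\cite[Chapters~4 and~7]{DPZ} and \cite{RY}).
\begin{enumerate}[label=(S\arabic*)]
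\item\label{S1} If $f:H\to H$ and $G:H\to\HS$ are Lipschitz continuous,
$p\ge2$ and $\varphi_0\in L^p(\Omega,\cF_0;H)$, then the equation
$\dd\varphi=f(\varphi)\,\dd t+G(\varphi)\,\dd W$, $\varphi(0)=\varphi_0$, has a
unique adapted solution in $L^p(\Omega;C^0([0,T];H))$.
\item\label{S2} If progressively measurable integrands converge in probability
in $L^2(0,T;\HS)$, then their stochastic integrals converge in probability in
$C^0([0,T];H)$.
\item\label{S3} A nonnegative continuous local martingale $N$ with deterministic
initial value satisfies $\PP(\sup_tN(t)\ge\eta)\le N(0)/\eta$ for all $\eta>0$.
\end{enumerate}

\subsection{Structural assumptions}
We write $(K*v)(x):=\int_\OO K(x-y)v(y)\,\dd y$ and $a:=K*1$, and we make the
following assumptions.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The kernel $K\in W^{1,1}_{\mathrm{loc}}(\R^d)$ is even.
\item\label{A2} The potential $F\in C^2(\R)$ is nonnegative, $F'(0)=0$, and
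$m:=\inf_\R F''$ is finite. There are $C_F,C_0>0$ such that
\[
|F'|+|F''|\le C_F(1+F)\quad\text{in }\R,\qquad
a+m\ge C_0\quad\text{a.e.\ in }\OO .
\]
\item\label{A3} There is $L_G>0$ such that $G:H\to\HS$ satisfies, for all
$v,v_1,v_2\in H$,
\[
\|G(v_1)-G(v_2)\|_{\HS}\le L_G\|v_1-v_2\|,\qquad
\sum_k\|G(v)[u_k]\|_{L^\infty(\OO)}^2\le L_G .
\]
\end{enumerate}

\begin{remark}
These are Assumptions (A1)--(A3) of \cite{DPH} with two conditions removed: we
need neither $a\ge0$ nor the linear growth of $G$ as a map from $V$ to
$\mathscr L^2(U,V)$.
\end{remark}

Throughout, $C$ is a constant that may change from line to line and depends only
on $\OO$, $T$, $K$, $F$, $C_0$, $L_G$ and the moment exponent $p$. By Young's
convolution inequality, $a$ is Lipschitz continuous on $\overline\OO$ and
$\|K*v\|_V\le C\|v\|$ for $v\in H$. We separate the convex part of the potential
by setting
\[
\Psi(s):=F(s)-F(0)-\frac m2s^2,\qquad \beta:=\Psi',\qquad Bv:=(a+m)v-K*v .
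\]
Then $B$ is bounded and self-adjoint in $H$, and the chemical potential is
$\mu=\beta(\varphi)+B\varphi$. The function $\Psi$ is convex with
$\Psi(0)=\beta(0)=0$. Together with \ref{A2}, this gives
\begin{equation}\label{eq:growth}
0\le\Psi(s)\le s\beta(s),\qquad
|\beta(s)|+\beta'(s)\le C\big(1+s^2+\Psi(s)\big)\qquad\forall\,s\in\R .
\end{equation}
Accordingly, we introduce the convex functional
\[
\Phi:H\to[|\OO|,+\infty],\qquad
\Phi(v):=\int_\OO\big(1+v^2+\Psi(v)\big)\,\dd x .
\]

\subsection{Main results}
Let $p\ge2$. We consider initial data such that
\begin{equation}\label{eq:data}
\varphi_0\in L^p(\Omega,\cF_0;H),\qquad
F(\varphi_0)\in L^{p/2}(\Omega,\cF_0;L^1(\OO)),
\end{equation}
so that $\E\,\Phi(\varphi_0)^{p/2}<\infty$. The notions of solution are those of
\cite{DPH}.

\begin{defin}\label{def:sol}
A \emph{probabilistically-strong solution} to \eqref{eq:NCH} is an adapted
process $\varphi$ on the given stochastic basis such that
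$\varphi(0)=\varphi_0$,
\begin{gather*}
\varphi\in L^p_w(\Omega;L^\infty(0,T;H))\cap L^p_\cP(\Omega;L^2(0,T;V)),\\
\mu:=a\varphi-K*\varphi+F'(\varphi)\in L^{p/2}_\cP(\Omega;L^2(0,T;V)),
\end{gather*}
and, almost surely, for all $t\in[0,T]$ and $\psi\in V$,
\begin{equation}\label{eq:weak}
(\varphi(t),\psi)+\int_0^t(\nabla\mu,\nabla\psi)\,\dd s
=(\varphi(0),\psi)+\Big(\int_0^tG(\varphi)\,\dd W,\psi\Big).
\end{equation}
A \emph{martingale solution} is defined in the same way, except that the
stochastic basis and the Wiener process are part of the solution, and
$\varphi(0)$ is only required to have the law of $\varphi_0$.
\end{defin}

The first result contains \cite[Theorem~2.4]{DPH}, which provides a martingale
solution for $p>2$.

\begin{thm}\label{thm:existence}
Let \ref{A1}--\ref{A3} hold, let $p\ge2$ and let $\varphi_0$ satisfy
\eqref{eq:data}. Then \eqref{eq:NCH} has a probabilistically-strong solution,
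and in particular a martingale solution. It satisfies
\begin{equation}\label{eq:main}
\E\Big[\sup_{t\in[0,T]}\|\varphi(t)\|^p+\|\varphi\|_{L^2(0,T;V)}^p
+\|\nabla\mu\|_{L^2(0,T;H^d)}^p+\|\mu\|_{L^2(0,T;V)}^{p/2}\Big]
\le C\,\E\,\Phi(\varphi_0)^{p/2},
\end{equation}
where $H^d:=L^2(\OO;\R^d)$.
\end{thm}

The second result is a byproduct of the proof. It shows that the additional
Assumption (A4) of \cite{DPH} can be removed from \cite[Corollary~2.8]{DPH}.

\begin{thm}\label{thm:uniqueness}
Let \ref{A1}--\ref{A3} hold. Two solutions in the sense of
Definition~\ref{def:sol} with the same stochastic basis, Wiener process and
initial value are indistinguishable.
\end{thm}

\section{Existence of probabilistically-strong solutions}\label{sec:existence}

This section contains the proof of Theorem~\ref{thm:existence}. We begin with
the deterministic inequality on which it is based.

\subsection{A dual norm adapted to the noise}
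Set
\[
\lambda:=1+\frac{L_G^2}{C_0},\qquad R:=(\lambda I+A)^{-1},\qquad
\|w\|_*:=\|R^{1/2}w\| .
\]
This norm is dual to the norm $(\lambda\|v\|^2+\|\nabla v\|^2)^{1/2}$ of $V$,
hence it is equivalent to the norm of $V^*$. The operator $AR=I-\lambda R$ is a
contraction in $H$. Since $0\le R\le\lambda^{-1}I$, the choice of $\lambda$
yields
\begin{equation}\label{eq:small}
\|R^{1/2}(G(v_1)-G(v_2))\|_{\HS}^2\le C_0\|v_1-v_2\|^2
\qquad\forall\,v_1,v_2\in H .
\end{equation}
Let $w\in H$. From the identity $\|w\|_*^2=\lambda\|Rw\|^2+\|\nabla Rw\|^2$ and
from \eqref{eq:agmon} we obtain
\begin{equation}\label{eq:R}
\|Rw\|_V\le\|w\|_*\le\|w\|,\qquad
\|Rw\|_{L^\infty(\OO)}^2\le C\|w\|\,\|w\|_* .
\end{equation}
Finally, $a+m\ge C_0$ and $|(K*w,w)|\le C\|K*w\|_V\|w\|_*$, so that
\begin{equation}\label{eq:B}
(Bw,w)\ge C_0\|w\|^2-C\|w\|\,\|w\|_* .
\end{equation}

\begin{lem}\label{lem:key}
Let $v_1,v_2\in H$ be such that $\beta(v_1),\beta(v_2)\in H$, and set
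\[
z:=v_1-v_2,\qquad q:=\beta(v_1)-\beta(v_2),\qquad
\Theta:=\Phi(v_1)+\Phi(v_2).
\]
Then, for every $w\in H$,
\[
(q+Bw,ARw)\ge\frac{3C_0}{4}\|w\|^2-C\Theta^2\|w\|_*^2-\|q\|\,\|w-z\| .
\]
\end{lem}

\begin{proof}
We have $q=bz$ with $b:=\int_0^1\beta'(v_2+\theta z)\,\dd\theta\ge0$. By
\eqref{eq:growth} and the convexity of $\Phi$, we have
$\|b\|_{L^1(\OO)}\le C\Theta<\infty$. Since
$z^2-\lambda z\,Rw\ge-\frac{\lambda^2}{4}|Rw|^2$ pointwise, \eqref{eq:R} gives
\[
(q,ARw)=(q,w-z)+\int_\OO b\,(z^2-\lambda z\,Rw)\,\dd x
\ge-\|q\|\,\|w-z\|-C\Theta\|w\|\,\|w\|_* .
\]
By \eqref{eq:B} and \eqref{eq:R},
\[
(Bw,ARw)=(Bw,w)-\lambda(Bw,Rw)\ge C_0\|w\|^2-C\|w\|\,\|w\|_* .
\]
We add the two inequalities, recall that $\Theta\ge2|\OO|$, and apply Young's
inequality.
\end{proof}

\subsection{The approximation scheme}
Let $\eps\in(0,1]$. The resolvent $J_\eps:=(I+\eps\beta)^{-1}:\R\to\R$ is of
class $C^1$, with $J_\eps(0)=0$ and
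$J_\eps'=(1+\eps\beta'\circ J_\eps)^{-1}\in(0,1]$. In particular, $J_\eps(s)$
lies between $0$ and $s$. It follows that the Yosida approximations
$\beta_\eps:=\beta\circ J_\eps$ and
$\Psi_\eps:=\Psi\circ J_\eps+\frac\eps2\beta_\eps^2$ satisfy
$\Psi_\eps'=\beta_\eps$ and
\begin{equation}\label{eq:yosida}
s-J_\eps(s)=\eps\beta_\eps(s),\quad
0\le\beta_\eps'\le\min\{\eps^{-1},\beta'\circ J_\eps\},\quad
|\beta_\eps|\le|\beta|,\quad
\Psi\circ J_\eps\le\Psi_\eps\le\Psi .
\end{equation}
Leaving the noise and the initial datum unchanged, we consider
\begin{equation}\label{eq:approx}
\begin{cases}
\dd\varphi_\eps+A\mu_\eps\,\dd t=G(\varphi_\eps)\,\dd W,\\
\mu_\eps+\eps A\mu_\eps=\beta_\eps(\varphi_\eps)+B\varphi_\eps,\\
\varphi_\eps(0)=\varphi_0 .
\end{cases}
\end{equation}
The drift $v\mapsto-A(I+\eps A)^{-1}(\beta_\eps(v)+Bv)$ is Lipschitz continuous
in $H$. By \ref{S1}, there is a unique adapted solution, with
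$\varphi_\eps\in L^p(\Omega;C^0([0,T];H))$ and
$\mu_\eps\in L^p(\Omega;C^0([0,T];D(A)))$.

\subsection{Uniform estimates with respect to \texorpdfstring{$\eps$}{epsilon}}
By \eqref{eq:B}, we can fix $\kappa>0$ such that $Q:=B+\kappa R$ satisfies
$(Qv,v)\ge\frac{C_0}{2}\|v\|^2$ for all $v\in H$. We define the energy and the
dissipation
\[
E_\eps:=1+\int_\OO\Psi_\eps(\varphi_\eps)\,\dd x
+\frac12(Q\varphi_\eps,\varphi_\eps),\qquad
D_\eps:=\|\nabla\mu_\eps\|^2+\eps\|A\mu_\eps\|^2,
\]
as well as
\[
h_\eps:=D_\eps+E_\eps^2,\qquad
X_\eps(t):=\sup_{s\in[0,t]}E_\eps(s)+\int_0^tD_\eps\,\dd s .
\]
Note that $E_\eps\ge1$. By \eqref{eq:growth} and \eqref{eq:yosida}, we have
$E_\eps(0)\le C\Phi(\varphi_0)$ and
\begin{equation}\label{eq:E}
\|\varphi_\eps\|^2+\Phi(J_\eps(\varphi_\eps))
+\|\beta_\eps(\varphi_\eps)\|_{L^1(\OO)}
+\|\beta_\eps'(\varphi_\eps)\|_{L^1(\OO)}\le CE_\eps .
\end{equation}
Integrating the second equation of \eqref{eq:approx} over $\OO$, we deduce
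$|\int_\OO\mu_\eps\,\dd x|\le CE_\eps$. The Poincar\'e--Wirtinger inequality
then bounds $\mu_\eps$ in $V$, and the same equation bounds
$\beta_\eps(\varphi_\eps)$ in $H$. Thus
\begin{equation}\label{eq:h}
\|\mu_\eps\|_V^2+\|\beta_\eps(\varphi_\eps)\|^2\le Ch_\eps,
\qquad\text{where}\qquad
\int_0^Th_\eps\,\dd s\le(1+T)X_\eps(T)^2 .
\end{equation}
It is therefore enough to estimate $X_\eps(T)$.

\begin{lem}\label{lem:energy}
For all $\eps\in(0,1]$ we have
$\E\,X_\eps(T)^{p/2}\le C\,\E\,\Phi(\varphi_0)^{p/2}$.
\end{lem}

\begin{proof}
We first check that the It\^o formula holds for
$\int_\OO\Psi_\eps(\varphi_\eps)\,\dd x$. It holds for
$v\mapsto\int_\OO\Psi_\eps(P_nv)\,\dd x$, which is a $C^2$ function of $n$
coordinates. As $n\to\infty$, this functional converges to
$\int_\OO\Psi_\eps(v)\,\dd x$ for every $v\in H$. Its gradient and its second
derivative in a direction $g\in H$ satisfy
\[
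P_n\beta_\eps(P_nv)\to\beta_\eps(v)\ \text{ in }H,\qquad
\int_\OO\beta_\eps'(P_nv)|P_ng|^2\,\dd x\to\int_\OO\beta_\eps'(v)|g|^2\,\dd x,
\]
because $\beta_\eps'$ is bounded and continuous. They are bounded by
$\eps^{-1}\|v\|$ and $\eps^{-1}\|g\|^2$, respectively. Hence the formula passes
to the limit by dominated convergence and \ref{S2}.

Set $g_k:=G(\varphi_\eps)[u_k]$. Since
$\beta_\eps(\varphi_\eps)+Q\varphi_\eps
=\mu_\eps+\eps A\mu_\eps+\kappa R\varphi_\eps$, the It\^o formula for $E_\eps$
reads
\[
\dd E_\eps+D_\eps\,\dd t
=-\kappa(\nabla\mu_\eps,\nabla R\varphi_\eps)\,\dd t
+\frac12\sum_k\Big[\int_\OO\beta_\eps'(\varphi_\eps)|g_k|^2\,\dd x
+(Qg_k,g_k)\Big]\dd t+\dd M,
\]
where $M:=\int_0^\cdot(\beta_\eps(\varphi_\eps)+Q\varphi_\eps,
G(\varphi_\eps)\,\dd W)$. By \eqref{eq:R} and \eqref{eq:E}, the first drift term
on the right is at most $\frac12D_\eps+CE_\eps$. By \eqref{eq:E} and the bound
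$\sum_k\|g_k\|_{L^\infty(\OO)}^2\le L_G$, the second one is at most $CE_\eps$.
Hence
\begin{equation}\label{eq:X}
X_\eps(t)\le C\Big(\Phi(\varphi_0)+\int_0^tX_\eps\,\dd s
+\sup_{s\in[0,t]}|M(s)|\Big).
\end{equation}
By \ref{A3}, \eqref{eq:E} and \eqref{eq:h}, the quadratic variation of $M$
satisfies
\[
\langle M\rangle(t)\le C\int_0^t(D_\eps+E_\eps^2)\,\dd s
\le CX_\eps(t)\Big(1+\int_0^tX_\eps\,\dd s\Big).
\]
Let $r:=p/2\ge1$. The Burkholder--Davis--Gundy, Young and H\"older inequalities
give, for every $\sigma>0$,
\[
\E\sup_{s\in[0,t]}|M(s)|^r\le\sigma\,\E\,X_\eps(t)^r
+\frac C\sigma\Big(1+\int_0^t\E\,X_\eps(s)^r\,\dd s\Big).
\]
These expectations are finite, since $X_\eps(T)$ is bounded by an
$\eps$-dependent multiple of $1+\sup_t\|\varphi_\eps(t)\|^2$. We take $r$-th
moments in \eqref{eq:X} and choose $\sigma$ small. As
$\Phi(\varphi_0)\ge|\OO|$, we find
\[
\E\,X_\eps(t)^r\le C\,\E\,\Phi(\varphi_0)^r+C\int_0^t\E\,X_\eps(s)^r\,\dd s ,
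\]
and the Gronwall lemma concludes the proof.
\end{proof}

\subsection{Passage to the limit as
\texorpdfstring{$\eps\to0^+$}{epsilon tends to zero}}
We now compare two approximate solutions.

\begin{lem}\label{lem:cauchy}
As $\eps\to0^+$, the processes $\varphi_\eps$ converge in probability in the
separable Banach space $\mathcal X:=C^0([0,T];V^*)\cap L^2(0,T;H)$.
\end{lem}

\begin{proof}
Let $\eps,\delta\in(0,1]$ and $w:=\varphi_\eps-\varphi_\delta$, so that
$w(0)=0$. By the It\^o formula and \eqref{eq:small},
\begin{equation}\label{eq:difference}
\dd\|w\|_*^2+2(\mu_\eps-\mu_\delta,ARw)\,\dd t\le C_0\|w\|^2\,\dd t+\dd N,
\end{equation}
where $N$ is a continuous local martingale with $N(0)=0$ and the inequality
refers to the drifts. We apply Lemma~\ref{lem:key} with
$v_1=J_\eps(\varphi_\eps)$ and $v_2=J_\delta(\varphi_\delta)$. In its notation,
\eqref{eq:yosida} and \eqref{eq:approx} give
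\[
q=\beta_\eps(\varphi_\eps)-\beta_\delta(\varphi_\delta),\qquad
w-z=\eps\beta_\eps(\varphi_\eps)-\delta\beta_\delta(\varphi_\delta),\qquad
\mu_\eps-\mu_\delta=q+Bw-e,
\]
where $e:=\eps A\mu_\eps-\delta A\mu_\delta$. From \eqref{eq:E}, \eqref{eq:h}
and $\|\eps A\mu_\eps\|^2\le\eps D_\eps$ we infer
\[
\Theta^2\le C(h_\eps+h_\delta),\qquad
\|q\|\,\|w-z\|+\|e\|^2\le C(\eps+\delta)(h_\eps+h_\delta).
\]
Moreover, $2|(e,ARw)|\le\frac{C_0}{4}\|w\|^2+C\|e\|^2$. Therefore
\eqref{eq:difference} and Lemma~\ref{lem:key} yield
\[
\dd\|w\|_*^2+\frac{C_0}{4}\|w\|^2\,\dd t
\le C_1(h_\eps+h_\delta)\big(\eps+\delta+\|w\|_*^2\big)\,\dd t+\dd N
\]
for some $C_1$ independent of $\eps$ and $\delta$. Set
\[
Y(t):=\eps+\delta+\|w(t)\|_*^2+\frac{C_0}{4}\int_0^t\|w\|^2\,\dd s,\qquad
\Lambda(t):=C_1\int_0^t(h_\eps+h_\delta)\,\dd s .
\]
Then $\dd Y\le Y\,\dd\Lambda+\dd N$, and the product rule gives
\[
0\le \mathrm e^{-\Lambda(t)}Y(t)\le\eps+\delta+\int_0^t\mathrm e^{-\Lambda}\,\dd N
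\qquad\forall\,t\in[0,T].
\]
The right-hand side is thus a nonnegative continuous local martingale. By
\ref{S3}, for all $\eta,L>0$,
\[
\PP\Big(\sup_{t\in[0,T]}Y(t)\ge\eta\Big)
\le\frac{\mathrm e^L(\eps+\delta)}{\eta}+\PP(\Lambda(T)>L)
\le\frac{\mathrm e^L(\eps+\delta)}{\eta}+\frac{\E\,\Lambda(T)^{1/2}}{L^{1/2}} .
\]
By \eqref{eq:h} and Lemma~\ref{lem:energy}, the quantity
$\E\,\Lambda(T)^{1/2}\le C\,\E[X_\eps(T)+X_\delta(T)]$ is bounded uniformly in
$\eps$ and $\delta$. Letting first $\eps,\delta\to0^+$ and then $L\to\infty$,
we see that $\{\varphi_\eps\}$ is Cauchy in probability in $\mathcal X$.
\end{proof}

\subsection{Identification of the limit solution}
Let $\varphi$ be the limit given by Lemma~\ref{lem:cauchy}. It is a continuous
adapted $V^*$-valued process with $\varphi(0)=\varphi_0$ and with paths in
$L^2(0,T;H)$. The closed balls of $H$ and of $V$ are closed in $V^*$, so the
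Borel subsets of these separable spaces are Borel in $V^*$. In particular,
$\varphi$ is progressively measurable in $H$. By \ref{A3} and \ref{S2}, there is
a sequence $\eps_n\to0^+$ along which, almost surely,
\begin{equation}\label{eq:as}
\varphi_{\eps_n}\to\varphi\ \text{ in }\mathcal X,\qquad
\int_0^\cdot G(\varphi_{\eps_n})\,\dd W\to\int_0^\cdot G(\varphi)\,\dd W
\ \text{ in }C^0([0,T];H).
\end{equation}
By Fatou's lemma and Lemma~\ref{lem:energy},
\begin{equation}\label{eq:Z}
Z:=\liminf_{n\to\infty}X_{\eps_n}(T)\qquad\text{satisfies}\qquad
\E\,Z^{p/2}\le C\,\E\,\Phi(\varphi_0)^{p/2}.
\end{equation}
We fix $\omega$ such that \eqref{eq:as} holds and $Z<\infty$, and argue
pathwise.

\smallskip\noindent\textit{The equation.}
Choose a subsequence of $\{\eps_n\}$, depending on $\omega$ and denoted by
$\eps$, along which $X_\eps(T)\to Z$. By \eqref{eq:h}, $\mu_\eps$ is bounded in
$L^2(0,T;V)$ and $\beta_\eps(\varphi_\eps)$ is bounded in $L^2(0,T;H)$. Since
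also $\|\eps A\mu_\eps\|^2\le\eps D_\eps$, we have
\[
\eps A\mu_\eps\to0,\qquad
J_\eps(\varphi_\eps)=\varphi_\eps-\eps\beta_\eps(\varphi_\eps)\to\varphi
\qquad\text{in }L^2(0,T;H).
\]
Along a further subsequence, $\mu_\eps$ converges weakly in $L^2(0,T;V)$ and
$\beta_\eps(\varphi_\eps)=\beta(J_\eps(\varphi_\eps))\to\beta(\varphi)$ almost
everywhere in $(0,T)\times\OO$. Being bounded in $L^2(0,T;H)$, the latter
sequence also converges weakly to $\beta(\varphi)$ in that space. By
\eqref{eq:approx}, the weak limit of $\mu_\eps$ is therefore
\[
\mu:=\beta(\varphi)+B\varphi=a\varphi-K*\varphi+F'(\varphi),
\]
whatever the subsequence. Testing the first equation of \eqref{eq:approx} with
$\psi\in V$ and using \eqref{eq:as}, we obtain \eqref{eq:weak} for all $t$ and
$\psi$. By \eqref{eq:E}, \eqref{eq:h} and lower semicontinuity,
\begin{equation}\label{eq:pathwise}
\sup_{t\in[0,T]}\|\varphi(t)\|^2+\int_0^T\|\nabla\mu\|^2\,\dd s
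+\|\mu\|_{L^2(0,T;V)}\le CZ .
\end{equation}

\smallskip\noindent\textit{Spatial regularity.}
At almost every time, the function
$f:=\mu+K*\varphi=(a+m)\varphi+\beta(\varphi)$ belongs to $V$, with
$\|\nabla f\|\le\|\nabla\mu\|+C\|\varphi\|$. For $x$ and $y$ outside a null
subset of $\OO$,
\[
(a(x)+m)(\varphi(x)-\varphi(y))+\beta(\varphi(x))-\beta(\varphi(y))
=f(x)-f(y)-(a(x)-a(y))\varphi(y).
\]
Since $\beta$ is nondecreasing, $a+m\ge C_0$ and $a$ is Lipschitz continuous,
it follows that
\[
C_0|\varphi(x)-\varphi(y)|\le|f(x)-f(y)|+C|x-y|\,|\varphi(y)| .
\]
Taking $x=y+\xi$, the criterion \eqref{eq:quotients} shows that $\varphi\in V$
and $\|\nabla\varphi\|\le C(\|\nabla\mu\|+\|\varphi\|)$. Hence
$\|\varphi\|_{L^2(0,T;V)}^2\le CZ$.

\smallskip\noindent\textit{Conclusion.}
Since $|\beta_{\eps_n}|\le|\beta|$, dominated convergence gives
$\beta_{\eps_n}(\varphi)+B\varphi\to\mu$ in $H$ for almost every $(\omega,t)$.
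Thus, up to a null subset of $\Omega\times[0,T]$, both $\varphi$ and $\mu$ are
progressively measurable in $H$, and so in $V$. The weak* measurability of
$\varphi$ in $L^\infty(0,T;H)$ follows from Fubini's theorem. Finally, we raise
\eqref{eq:pathwise} and the bound $\|\varphi\|_{L^2(0,T;V)}^2\le CZ$ to the
power $p/2$ and use \eqref{eq:Z}. This gives \eqref{eq:main}, and with it all
the integrability required in Definition~\ref{def:sol}.
Theorem~\ref{thm:existence} is proved. \qed

\section{Pathwise uniqueness}\label{sec:uniqueness}

We prove Theorem~\ref{thm:uniqueness}. Let $\varphi_1,\varphi_2$ be two
solutions as in the statement, with chemical potentials $\mu_1,\mu_2$, and set
$w:=\varphi_1-\varphi_2$. Almost surely, $\varphi_i\in L^\infty(0,T;H)$ and
$\beta(\varphi_i)=\mu_i-B\varphi_i\in L^2(0,T;H)$. By \eqref{eq:growth},
\[
\Phi(\varphi_i)\le|\OO|+\|\varphi_i\|^2+\|\varphi_i\|\,\|\beta(\varphi_i)\|,
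\]
so that $\Theta:=\Phi(\varphi_1)+\Phi(\varphi_2)$ belongs to $L^2(0,T)$ almost
surely.

The operator $R^{1/2}$ maps $H$ into $V$ and $V$ into $D(A)$ boundedly. Using
the test functions $R^{1/2}\psi$, $\psi\in H$, in \eqref{eq:weak}, we see that
$R^{1/2}w$ is a continuous $H$-valued It\^o process starting from zero, with
drift $-AR^{1/2}(\mu_1-\mu_2)$ and diffusion
$R^{1/2}(G(\varphi_1)-G(\varphi_2))$. Hence \eqref{eq:difference} holds with
$\mu_1-\mu_2$ in place of $\mu_\eps-\mu_\delta$. We apply Lemma~\ref{lem:key}
with $v_i=\varphi_i$, so that $z=w$, and obtain
\[
\dd\|w\|_*^2\le C_2\Theta^2\|w\|_*^2\,\dd t+\dd N
\]
for some constant $C_2$. With $\Lambda(t):=C_2\int_0^t\Theta^2\,\dd s<\infty$,
it follows that
\[
0\le\mathrm e^{-\Lambda(t)}\|w(t)\|_*^2\le\int_0^t\mathrm e^{-\Lambda}\,\dd N
\qquad\forall\,t\in[0,T].
\]
The right-hand side is a nonnegative continuous local martingale starting from
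zero, so it vanishes identically by \ref{S3}. Therefore, almost surely, $w(t)=0$
for all $t\in[0,T]$. \qed

\end{document}
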